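# A short proof of the five-term exact sequence for group cohomology modulo bounded cochains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawasaki, Kimura, Maruyama, Matsushita and Mimura proved a five-term exact sequence that governs the extension of invariant quasimorphisms. We give a one-page proof, for arbitrary isometric coefficients. The sequence is the beginning of the long exact sequence associated with the cokernel of inflation. Only the middle term has to be identified, and this takes one computation and one inequality.

## 1. The theorem

Let
$$1\to N\xrightarrow{i}G\xrightarrow{p}\Gamma\to1$$
be an exact sequence of groups. Let $V$ be a real normed space on which $\Gamma$ acts by linear isometries. The group $G$ acts on $V$ through $p$, so $N$ acts trivially. All cochains take values in $V$, which we omit from the notation.

For $L=N,G$ or $\Gamma$, let $C^k(L)$ be the space of maps $L^k\to V$, with the usual inhomogeneous differential $\delta$. We need its formula only in degree one:
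$$\delta F(g,h)=F(g)+gF(h)-F(gh).$$
The bounded cochains form a subcomplex $C_b^\bullet(L)$. Put $C_{/b}^\bullet(L)=C^\bullet(L)/C^\bullet_b(L)$, and let $H^\bullet_{/b}(L)$ be its cohomology. The quotient map induces $\xi\colon H^\bullet(L)\to H^\bullet_{/b}(L)$.

A *quasimorphism* is a map $f\colon N\to V$ whose defect
$$D(f)=\sup_{n,m\in N}\|f(n)+f(m)-f(nm)\|$$
is finite. Every $0$-cochain is bounded, so $C^0_{/b}=0$. Hence $H^1_{/b}(N)$ is the space of quasimorphisms modulo bounded maps. The group $G$ acts on it by $({}^gf)(m)=g f(g^{-1}mg)$.

We also recall the definition of the classical transgression $\tau\colon H^1(N)^G\to H^2(\Gamma)$ [NSW, Proposition 1.6.6]. An element $f\in H^1(N)^G$ is a $G$-equivariant homomorphism $N\to V$. It extends to a map $F\colon G\to V$ such that $\delta F=p^*\alpha$ for a cocycle $\alpha\in C^2(\Gamma)$, and $\tau(f)=[\alpha]$.

**Theorem** ([K1, Theorem 1.5], stated there for Banach spaces $V$). *There is a linear map $\tau_{/b}$ such that the bottom row of the following diagram is exact and the diagram commutes. The top row is the classical five-term exact sequence.*

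$$
\begin{array}{ccccccccccc}
0&\to&H^1(\Gamma)&\xrightarrow{p^*}&H^1(G)&\xrightarrow{i^*}&H^1(N)^G&\xrightarrow{\tau}&H^2(\Gamma)&\xrightarrow{p^*}&H^2(G)\\
&&\downarrow{\scriptstyle\xi}&&\downarrow{\scriptstyle\xi}&&\downarrow{\scriptstyle\xi}&&\downarrow{\scriptstyle\xi}&&\downarrow{\scriptstyle\xi}\\
0&\to&H^1_{/b}(\Gamma)&\xrightarrow{p^*}&H^1_{/b}(G)&\xrightarrow{i^*}&H^1_{/b}(N)^G&\xrightarrow{\tau_{/b}}&H^2_{/b}(\Gamma)&\xrightarrow{p^*}&H^2_{/b}(G)
\end{array}
$$

### Previous work

The top row is due to Hochschild and Serre [HS]. For trivial real coefficients, exactness of the bottom row at $H^1_{/b}(\Gamma)$ and $H^1_{/b}(G)$ was well known before [K1]; see [C, Remark 2.90].

The only proof of the full theorem that I know is the original one in [K1, §6], which is still the reference in recent applications such as [K2]. It replaces quasimorphisms by their homogenizations and constructs $\tau_{/b}$ by hand in five lemmas. It then checks exactness at each of the four places in three propositions. The construction and the checks are written for trivial real coefficients, with remarks on how to adapt them. The appendix of [K1] gives second proofs of some corollaries, but not of the theorem.

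### What is new

The contribution of this note is the proof. Its key statement is that restriction to $N$ gives an isomorphism
$$H^1\bigl(C^\bullet_{/b}(G)/p^*C^\bullet_{/b}(\Gamma)\bigr)\;\cong\;H^1_{/b}(N)^G .$$
This approach removes three parts of the original argument.

* **The construction of $\tau_{/b}$.** It is now a connecting homomorphism, so there is no cocycle condition or independence of choices to check.
* **All four exactness checks.** In particular, we never normalize a $2$-cochain or compute its coboundary.
* **Homogenization.** A one-line inequality replaces it, so we take no limits and do not use completeness.

General coefficients are treated directly. The only outside result used is that a short exact sequence of cochain complexes induces a long exact sequence in cohomology.

The idea of taking the cokernel of inflation comes from ordinary cohomology, where it defines the relative cohomology of a surjection; see Loday [L]. Extending a function from $N$ to $G$ along a section is classical, and is also done in [K1, Lemma 6.9]. Formula (4) below refines the estimates in [K1, Lemmas 6.9 and 6.10] so that it can be used in both directions. The inequality is the standard proof that a bounded quasimorphism is bounded by its defect.

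## 2. The proof

The letters $g,h$ range over $G$, and $m,n$ range over $N$. We write $A\approx B$ if $\|A-B\|$ is bounded **uniformly in all the group variables**. Since the action is isometric, $A\approx B$ implies $gA\approx gB$. Fix a set-theoretic section $s\colon\Gamma\to G$ of $p$.

### Step 1. The exact sequence

Since $p$ is onto, $p^*c$ is bounded only if $c$ is bounded. Thus the chain map $p^*\colon C^\bullet_{/b}(\Gamma)\to C^\bullet_{/b}(G)$ is injective. Let
$$K^\bullet=C^\bullet(G)\big/\bigl(p^*C^\bullet(\Gamma)+C_b^\bullet(G)\bigr)$$
be its cokernel. Since $K^0=0$, we have $H^1(K)=\ker(\delta\colon K^1\to K^2)$, and the long exact sequence begins
$$0\to H^1_{/b}(\Gamma)\xrightarrow{p^*}H^1_{/b}(G)\to H^1(K)\xrightarrow{\partial}H^2_{/b}(\Gamma)\xrightarrow{p^*}H^2_{/b}(G).\tag{1}$$

For $c\in C^k(G)$ we have
$$c=0\text{ in }K\iff c(n_1g_1,\dots,n_kg_k)\approx c(g_1,\dots,g_k).\tag{2}$$
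Indeed, pullbacks from $\Gamma$ and bounded cochains satisfy the condition on the right. Conversely, that condition gives $c\approx p^*(s^*c)$.

### Step 2. The computation

Let $f\colon N\to V$ be a quasimorphism. Say that a map $F\colon G\to V$ has *slope* $f$ if
$$F(ng)\approx f(n)+F(g).\tag{3}$$
In that case $F|_N\approx f$, as one sees by taking $g=1$.

**Lemma.** *Suppose that $F$ has slope $f$. Then $\delta F=0$ in $K$ if and only if $[f]\in H^1_{/b}(N)$ is $G$-invariant.*

*Proof.* Put $u_g(m)=gf(m)-f(gmg^{-1})$. By (3), and because $N$ acts trivially on $V$,
$$
\begin{aligned}
\delta F(ng,mh)&=F(ng)+gF(mh)-F(n\cdot gmg^{-1}\cdot gh)\\
&\approx f(n)+F(g)+gf(m)+gF(h)-f(n)-f(gmg^{-1})-F(gh)\\
&=\delta F(g,h)+u_g(m).
\end{aligned}\tag{4}
$$
Let $M_g=\sup_m\|u_g(m)\|$. By (2) and (4), $\delta F=0$ in $K$ if and only if $\sup_g M_g<\infty$. On the other hand, $u_g(m)=({}^gf-f)(gmg^{-1})$, so $[f]$ is invariant if and only if each $M_g$ is finite.

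These two conditions are equivalent. Indeed, $\|2u_g(m)-u_g(m^2)\|\le 2D(f)$, so
$$2M_g\le M_g+2D(f).\tag{5}$$
Hence $M_g\le 2D(f)$ whenever $M_g$ is finite. ∎

### Step 3. The middle term

We claim that $r[F]=[F|_N]$ defines a linear isomorphism $r\colon H^1(K)\to H^1_{/b}(N)^G$.

*It is well defined.* A $1$-cochain pulled back from $\Gamma$ is constant on $N$. So, modulo bounded maps, $F|_N$ depends only on the image of $F$ in $K^1$. Now suppose that $\delta F=0$ in $K$. By (2), $\delta F(n,g)\approx\delta F(1,g)=F(1)\approx0$, that is,
$$F(ng)\approx F(n)+F(g).\tag{6}$$
Thus $F|_N$ is a quasimorphism and $F$ has slope $F|_N$. By the Lemma, $[F|_N]$ is invariant.

*It is injective.* If moreover $F|_N$ is bounded, then (6) gives $F(ng)\approx F(g)$. So $F=0$ in $K$, by (2).

*It is surjective.* Let $[f]\in H^1_{/b}(N)^G$. Each $g\in G$ is uniquely of the form $m\,s(\gamma)$ with $m\in N$ and $\gamma\in\Gamma$. Set $F(g)=f(m)$. Then
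$$F(ng)=f(nm)\approx f(n)+F(g),$$
so $F$ has slope $f$. By the Lemma, $F$ defines a class in $H^1(K)$, and $r[F]=[f]$.

### Step 4. Conclusion

Set $\tau_{/b}=\partial\circ r^{-1}$. The composite $H^1_{/b}(G)\to H^1(K)\xrightarrow{r}H^1_{/b}(N)^G$ is restriction to $N$. So $r$ identifies (1) with the bottom row of the diagram, which is therefore exact.

The squares involving $p^*$ and $i^*$ commute already on cochains. For the remaining square, let $f\in H^1(N)^G$, and take $F$ and $\alpha$ as in the definition of $\tau$, so that $F|_N=f$ and $\delta F=p^*\alpha$. Then $F$ defines a class in $H^1(K)$ with $r[F]=\xi(f)$. By the definition of the connecting homomorphism, $\partial[F]=\xi[\alpha]$. Hence $\tau_{/b}(\xi(f))=\xi(\tau(f))$. This proves the theorem. ∎

## 3. Two remarks

Neither remark is needed for the proof.

**The map $\tau_{/b}$ is the same as in [K1].** Let $[f]$ be invariant, and let $F$ be the map built from $f$ in Step 3. By (2), $\delta F\approx p^*s^*\delta F$, so $\tau_{/b}[f]=[s^*\delta F]$. For homogeneous $f$ and $s(1)=1$, this is the definition in [K1, §6.2]. Since $F(s(\gamma))=f(1)$ for all $\gamma$, the class $\tau_{/b}[f]$ is represented by
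$$(\gamma,\gamma')\longmapsto-f\bigl(s(\gamma)s(\gamma')s(\gamma\gamma')^{-1}\bigr).$$
This holds for every representative $f$, homogeneous or not.

**Some estimate such as (5) is unavoidable.** The only property of $V$ that we used, beyond its being a normed abelian group with an isometric action, is $\|2v\|=2\|v\|$ in (5). For arbitrary normed abelian groups the theorem is false.

To see this, let $N=V=\bigoplus_{\mathbb N}\mathbb Z/2$, with $\|v\|$ the number of nonzero coordinates of $v$. Let $\Gamma$ be the group of finitely supported permutations of $\mathbb N$, acting on $N$ by permuting coordinates and trivially on $V$. Take $G=N\rtimes\Gamma$ and $f=\mathrm{id}\colon N\to V$.

Then $M_g$ is at most the size of the support of $p(g)$, so $[f]$ is invariant. But $M_g=2k$ when $p(g)$ is a product of $k$ disjoint transpositions, so $\sup_gM_g=\infty$. A map $F$ with $\delta F$ bounded and $F|_N\approx f$ would have slope $f$, contradicting (4). Thus $i^*$ is not onto $H^1_{/b}(N)^G$. However, $p$ splits, so $p^*$ is injective on $H^2_{/b}(\Gamma)$, and exactness of the bottom row would force $i^*$ to be onto.
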